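# Two limits of Batyrev's description of the cone of nef curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d$ we construct a smooth projective variety of Picard number three with an extremal ray of its cone of nef curves that comes from a Mori fiber space, but cannot be reached by $d$ successive minimal model programs with scaling. We also give a log smooth plt threefold from which programs with scaling reach infinitely many weighted projective spaces $\mathbb P(1,1,1,e)$. Thus Batyrev's finiteness theorem does not extend from klt to plt pairs.

## 1. Introduction

Let $(X,\Delta)$ be a projective $\mathbb Q$-factorial klt pair. Suppose a minimal model program (MMP) $X\dashrightarrow X'$ ends with a Mori fiber space. A curve in a fiber defines a linear function on $N^1(X)$, called its *numerical pullback*. We call the ray spanned by this class a *fiber ray*. It lies in the cone of nef curves $\overline{NM}_1(X)$.

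Extending Batyrev's work on threefolds [Ba], Araujo [Ar, Theorem 1.1] and Lehmann [Le] proved that
$$\overline{NE}_1(X)_{K_X+\Delta\ge0}+\overline{NM}_1(X)=\overline{NE}_1(X)_{K_X+\Delta\ge0}+\overline{\textstyle\sum R},$$
where $R$ runs over the fiber rays obtained by MMPs *with scaling*.

For a terminal threefold and an ample $\mathbb R$-divisor $A$, only finitely many of these rays are $(K_X+A)$-negative [Ar, Theorem 1.3]. The proof rests on boundedness of Fano varieties, which is now available for $\varepsilon$-lc Fano varieties of any dimension [Bi]. For klt pairs with big boundary, Hashizume [Ha] proved that every MMP terminates and that only finitely many marked Mori fiber spaces occur.

The main open problem behind these results is the termination of an arbitrary MMP. We do not solve it. Our results are more modest: they show that two natural extensions of the theory are false.

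First, one might hope to reach every fiber ray by scaling, or at least after changing the scaling divisor a bounded number of times. Let the *depth* of a fiber ray be the least number of scaling divisors needed to reach it (Definition 2.2).

**Theorem 1.1.** *For every integer $h\ge3$ there is a smooth projective variety $X$ with $\rho(X)=3$ such that $\overline{NM}_1(X)$ has three extremal rays $R_1,R_2,R_3$, with the following properties.*

1. *Every $K_X$-MMP with scaling of an ample divisor ends with fiber ray $R_1$.*
2. *Some $K_X$-MMP, consisting of $4h-1$ flips between smooth varieties, ends with fiber ray $R_2$.*
3. *The depth of $R_2$ is at least $h/2$.*

The depth is at most the number of steps, counting the final contraction, so the bound in (3) has the right order of growth. Picard number three is the smallest possible (Remark 2.3). The dimension of $X$ grows with $h$.

Second, one might hope that finiteness persists when the boundary has coefficient one.

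**Theorem 1.2.** *There are a smooth projective threefold $X$, a smooth prime divisor $S\subset X$ with $-(K_X+S)$ semiample and big, and an ample $\mathbb Q$-divisor $A$, with the following properties.*

1. *For infinitely many $e$, some $(K_X+S)$-MMP with scaling ends with $\mathbb P(1,1,1,e)$.*
2. *These programs give infinitely many $(K_X+S+A)$-negative fiber rays, which converge to a $(K_X+S+A)$-negative ray.*
3. *The numerical pullback of a ruling of $\mathbb P(1,1,1,e)$ has denominator exactly $e$.*

The gap that Araujo found in Batyrev's argument was that numerical pullbacks need not be integral. By (3), their denominators are not even bounded on a fixed plt pair.

The ingredients of both constructions are known. The first uses torus orbits in Grassmannians [GGMS] and the relation between variation of GIT and Mori theory [Th, HK]. The second uses a projective bundle over a rational elliptic surface. Bundles of this kind appear in Gongyo's examples of log canonical weak Fano pairs [Go].

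Section 2 introduces depth. Section 3 describes the Mori theory of certain quotients of Grassmannians. Theorems 1.1 and 1.2 are proved in Sections 4 and 5. We work over $\mathbb C$.

## 2. The Minimal Model Program with scaling

**2.1.** Let $H$ be an ample $\mathbb R$-divisor. A $(K_X+\Delta)$-MMP $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ is *with scaling of $H$* if, at each step, there is $\lambda_i>0$ such that $K_{X_i}+\Delta_i+\lambda_iH_i$ is nef and vanishes on the contracted ray. If the step is birational, the transform of this divisor on $X_{i+1}$ is again nef.

We use the following result of [BCHM], in the form given in [Ar, Theorem 3.9 and the proof of Theorem 5.2]. If $(X,\Delta)$ is klt and $K_X+\Delta$ is not pseudo-effective, then every such program ends with a Mori fiber space. The last $\lambda_i$ is the least $\lambda$ for which $K_X+\Delta+\lambda H$ is pseudo-effective.

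**Definition 2.2.** Regard the final fiber type contraction as a step of the MMP. A fiber ray has *depth at most $d$* if it is reached by an MMP that can be divided into at most $d$ consecutive pieces, each with scaling of some ample $\mathbb R$-divisor on the first variety of that piece.

**Remark 2.3.** A single step is always with scaling. Indeed, if the nef divisor $L$ supports the contracted ray, then $H=mL-(K_X+\Delta)$ is ample for $m\gg0$. Hence every fiber ray has finite depth.

If $\rho(X)\le2$, each variety after the first has at most one negative extremal ray. The first step then determines the program, so every fiber ray has depth one.

## 3. Quotients of Grassmannians

Put $k=9h$ and $m=k+1$. Let $V=V_1\oplus V_2\oplus V_3$ with $\dim V_i=m$, and let $G$ be the Grassmannian of $k$-dimensional subspaces of $V$. The torus $\mathbb G_m^3$ acts by scaling the three summands. This grades the Plücker ring $P$ of $G$ by the lattice
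$$M=\{b\in\mathbb Z^3 : k \text{ divides } b_1+b_2+b_3\}.$$
The degrees of the Plücker coordinates are the integral points of the triangle
$$\Theta=\{a\in\mathbb R^3_{\ge0}: a_1+a_2+a_3=k\}.$$

A subspace $\Lambda$ is semistable for a rational point $a\in\Theta$ exactly when $a$ lies in the convex hull of the degrees of its nonzero Plücker coordinates. This hull is a projection of the matroid polytope of $\Lambda$. The description of that polytope by rank inequalities [GGMS] turns the condition into
$$\dim(\Lambda\cap V_i)\ \le\ a_i\ \le\ \operatorname{rank}(\Lambda\to V_i),\qquad i=1,2,3. \tag{3.1}$$

The lines $a_i\in\mathbb Z$ cut $\Theta$ into small open triangles, which we call *chambers*. By (3.1), the semistable locus is constant on a chamber $\sigma$. Denote it by $G^\sigma$, and denote its projective GIT quotient by $X_\sigma$.

**Lemma 3.1.** *The varieties $X_\sigma$ are smooth and are isomorphic to each other in codimension one. There are compatible identifications $N^1(X_\sigma)=\mathbb R^3$ under which:*

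1. *the pseudo-effective cone is the cone over $\Theta$;*
2. *the nef cone of $X_\sigma$ is the cone over $\overline\sigma$;*
3. *$-K_{X_\sigma}=3m\,c$, where $c=(3h,3h,3h)$ is the center of $\Theta$.*

*Proof.* Suppose a nonscalar element of $\mathbb G_m^3$ fixes $\Lambda$. Some $V_i$ is an entire eigenspace of this element, and $\Lambda$ is the sum of its intersections with the eigenspaces. Thus $\dim(\Lambda\cap V_i)=\operatorname{rank}(\Lambda\to V_i)$, and $\Lambda\notin G^\sigma$ by (3.1). So $\mathbb G_m^3/\mathbb G_m$ acts freely on $G^\sigma$, and $X_\sigma$ is a smooth geometric quotient.

If all three projections $\Lambda\to V_i$ are injective, then $\Lambda$ lies in every $G^\sigma$. The locus where one of them is not injective has codimension $m-k+1=2$. Hence the quotients agree in codimension one. Their Picard group is the equivariant Picard group of $G$, namely $M$, and the space of sections of the line bundle $b\in M$ is $P_b$. This gives (1).

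Rational points of $\sigma$ are ample on $X_\sigma$ by construction. Let $\tau\ne\sigma$ be another chamber, and choose a line $a_i=r$ separating the two.

- If $a_i>r$ on $\sigma$, take a general $\Lambda$ with $\dim(\Lambda\cap V_i)=r$.
- If $a_i<r$ on $\sigma$, take a general $\Lambda$ with $\operatorname{rank}(\Lambda\to V_i)=r$.

On $\Theta$, condition (3.1) becomes $a_i\ge r$ in the first case and $a_i\le r$ in the second. In both cases $\Lambda\in G^\sigma\setminus G^\tau$. Its image in $X_\sigma$ therefore lies in the stable base locus of every rational class in $\tau$. So the ample cone of $X_\sigma$ meets no other chamber, which proves (2).

The pullback of $-K_{X_\sigma}$ to $G^\sigma$ is $-K_G=\mathcal O(3m)$, so its coordinates add up to $3mk$. Permutations of the $V_i$ induce birational automorphisms of $X_\sigma$ that are isomorphisms in codimension one. They permute the coordinates of $N^1(X_\sigma)$ and fix the canonical class. This gives (3). $\square$

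By (1), the cone $\overline{NM}_1(X_\sigma)$ is spanned by the three coordinate functions $a_i$. Set $R_i=\mathbb R_{\ge0}\,a_i$.

**Lemma 3.2.** *The $K$-negative extremal rays of $X_\sigma$ correspond to those edges of $\sigma$ whose line has $c$ and $\sigma$ strictly on the same side. If such an edge is shared with another chamber $\tau$, the associated step is the flip $X_\sigma\dashrightarrow X_\tau$. If it lies on the line $a_i=0$, the step is a Mori fiber space with fiber ray $R_i$.*

*Proof.* By Lemma 3.1(2), an extremal ray is spanned by a linear function that vanishes on an edge and is positive on $\sigma$. By Lemma 3.1(3), it is $K$-negative exactly when this function is positive at $c$.

Let $L$ be a rational point in the interior of the edge. If the edge is shared with $\tau$, then $L$ is big and defines birational extremal contractions $X_\sigma\to Y\leftarrow X_\tau$. The two contracted rays are opposite in $(\mathbb R^3)^*$. A divisor contracted by one morphism would be contracted by the other, and would be negative on both rays. So both contractions are small. The canonical class is ample on $X_\tau$ over $Y$, so this diagram is the flip.

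If the edge lies on $a_i=0$, then $L$ is not big. The contraction is then of fiber type, and its ray is spanned by $a_i$. $\square$

## 4. Fiber rays of large depth

*Proof of Theorem 1.1.* Use the coordinates
$$u=3h-a_1,\qquad v=3h-a_2,$$
centered at $c$. The chambers are cut out by the lines on which $u$, $v$ or $u+v$ is an integer. The sides $a_1=0$, $a_2=0$ and $a_3=0$ of $\Theta$ become $u=3h$, $v=3h$ and $u+v=-3h$. Let $X=X_{\sigma_0}$, where $\sigma_0$ has vertices
$$(2h,h),\qquad(2h+1,h),\qquad(2h,h+1).$$

**Step 1. A program reaching $R_2$.** Starting in $\sigma_0$, move along the line $u=2h+\frac12$ with $v$ increasing. This path crosses an edge at each of
$$v=h+\tfrac12,\ h+1,\ \dots,\ 3h-\tfrac12,$$
and passes through no vertex. Each of these $4h-1$ edges lies on a line $v=r$ or $u+v=r$ with $r>0$, and is crossed from the side containing $c$. The path ends on the side $v=3h$. By Lemma 3.2 it defines the MMP required in (2).

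**Step 2. A function that is nearly constant on chambers.** By Lemma 3.2, an MMP never crosses a line through $c$, and never crosses a line toward the side containing $c$. Therefore every chamber reached from $\sigma_0$ lies in
$$\Omega=\{0\le u\le 3h,\quad 0\le v\le 3h,\quad u+v\ge3h\}.$$
In particular $R_3$ is never reached. On $\Omega$ define
$$s=\frac{v}{u+v}.$$

Two vertices of a chamber differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Since $u+v\ge 3h$, in each case the values of $s$ differ by at most $1/(3h)$. A fractional linear function with positive denominator takes its extreme values on a triangle at vertices. Hence
$$|s(p)-s(q)|\le\frac1{3h}\quad\text{for } p,q \text{ in the closure of one chamber in }\Omega. \tag{4.1}$$
Extend $s$ to the nonzero points of the cone over $\Omega$, making it constant on rays.

**Step 3. Scaling preserves $s$.** Consider a piece of an MMP from $X$ that is with scaling of $H=tp$, where $t>0$ and $p\in\Omega$. Suppose that
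$$K+\lambda H=\lambda tp-3mc,\qquad\lambda>0,$$
is nef on one of the models of this piece. This class is nonzero, since $p\ne c$. Its coordinates are nonnegative, so $\lambda t>3m$. Its ray meets $\Theta$ at
$$c+\frac{\lambda t}{\lambda t-3m}(p-c).$$
Thus $u$ and $v$ are multiplied by the same positive number, and
$$s(K+\lambda H)=s(H). \tag{4.2}$$

**Step 4. The lower bound.** Suppose $R_2$ is reached in $d$ pieces, with scaling divisors $H_1,\dots,H_d$. Since $s(2h,h)=\frac13$, inequality (4.1) gives
$$s(H_1)\le\frac13+\frac1{3h}.$$

For $j<d$, the variety on which piece $j+1$ begins carries both the ample class $H_{j+1}$ and a nef class $K+\lambda H_j$ with $\lambda>0$. By (4.1) and (4.2),
$$s(H_{j+1})\le s(H_j)+\frac1{3h}.$$

At the final contraction, some nef class $K+\lambda H_d$ vanishes on $R_2$. Its ray meets $\Omega$ at a point with $v=3h$ and $u\le3h$. So $s(H_d)\ge\frac12$ by (4.2). Combining these inequalities,
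$$\frac12\le\frac13+\frac d{3h},$$
which gives $d\ge h/2$. This proves (3).

Finally, $K_X$ is not pseudo-effective, so every MMP with scaling ends with a Mori fiber space. Its fiber ray is not $R_3$ by Step 2, and it is not $R_2$ because $h/2>1$. This proves (1). $\square$

## 5. The cone of nef curves of a plt threefold

*Proof of Theorem 1.2.* Let $Z$ be the blowup of $\mathbb P^2$ at the base points of a general pencil of cubics, and let $F=-K_Z$ be the class of an elliptic fiber. The surface $Z$ has infinitely many sections, all of them $(-1)$-curves, and translations permute them transitively.

Composing the blowup with translations gives birational morphisms $g:Z\to\mathbb P^2$, each contracting nine disjoint curves. Every section is contracted by one of them. So the classes $\ell=g^*\mathcal O(1)$ form an infinite set.

Fix an ample Cartier divisor $L$ on $Z$. Let $\pi:X\to Z$ be the $\mathbb P^1$-bundle compactifying the total space of $L$. Write $T$ for the zero section and $S$ for the section at infinity. Then $\rho(X)=11$, the divisor $T$ is semiample and big, and
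$$T\sim S+\pi^*L,\qquad -(K_X+S)\sim T+\pi^*F.$$
In particular $-(K_X+S)$ is semiample and big. Set $A=\frac14(T+\pi^*L)$, which is ample.

**Step 1. The scaling divisor.** Fix $g$ as above. Let $E$ be the sum of its nine exceptional curves, and put $e=L\cdot\ell$. The divisor $N=\frac12(3\ell+F)$ is ample by Nakai's criterion, and $K_Z+N\sim_{\mathbb Q}\frac12E$. For a small rational $\varepsilon>0$, the divisor
$$H=\pi^*(N-\varepsilon L)+(1+\varepsilon)T$$
is ample, and
$$K_X+S+H\sim_{\mathbb Q}D:=\tfrac12\pi^*E+\varepsilon S.$$

The open set $U=X\setminus\operatorname{Supp}D$ is the total space of $\mathcal O(e)$ over the complement of nine points in $\mathbb P^2$. It is therefore an open subset of $\mathbb P(1,1,1,e)$ whose complement has codimension at least two. In particular $H^0(U,\mathcal O_U)=\mathbb C$, so $\kappa(D)=0$. Since $D$ is effective but not big, $K_X+S+\lambda H$ is pseudo-effective exactly when $\lambda\ge1$.

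**Step 2. The program.** Choose a klt boundary $\Delta\sim_{\mathbb Q}S+\frac12H$, and run a $(K_X+\Delta)$-MMP with scaling of $H$. The divisor $H$ is positive on each contracted ray, so this is also a $(K_X+S)$-MMP with scaling of $H$.

By 2.1 it ends with a Mori fiber space on a variety $X'$, and the transform $D'$ of $D$ is nef. All steps are $D$-nonpositive, so $\kappa(D')=\kappa(D)=0$. For a general representative of $H$, the pair $(X',\Delta'+\frac12H')$ is klt with big boundary, and its log canonical divisor is $\mathbb Q$-linearly equivalent to $D'$. By the base point free theorem $D'$ is semiample. It is effective with $\kappa(D')=0$, so $D'=0$.

Thus all ten components of $D$ are contracted. Since $\rho(X)=11$, no other divisor is contracted, and $\rho(X')=1$. Now $X'$ and $\mathbb P(1,1,1,e)$ are projective $\mathbb Q$-factorial varieties of Picard number one that agree in codimension one. Hence they are isomorphic.

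Only finitely many integral nef classes on $Z$ have bounded $L$-degree. So $e$ is unbounded as $\ell$ varies, which proves (1).

**Step 3. The fiber rays.** Let $\gamma\subset T\cong Z$ be the preimage under $g$ of a general line. It is a complete curve in $U$. Its class vanishes on the ten contracted divisors, so it spans the fiber ray. We have
$$(K_X+S+A)\cdot\gamma=-3-e+\frac e2<0.$$

The classes $\ell/e$ lie in a compact slice of the nef cone of $Z$, and $F\cdot\ell/e=3/e$ tends to zero. By the Hodge index theorem they converge to $F/(L\cdot F)$. So the fiber rays converge to the ray of an elliptic fiber in $T$, on which $K_X+S+A$ has degree $-\frac12L\cdot F<0$. None of them equals the limit ray, because $\ell^2=1$ and $F^2=0$. This proves (2).

On $\mathbb P(1,1,1,e)$, the sheaf $\mathcal O(e)$ has degree $e$ on $\gamma$ and degree $1$ on a ruling. The numerical pullback of a ruling is therefore $[\gamma]/e$. The class $[\gamma]$ is primitive, since $\pi^*\ell\cdot\gamma=1$. This proves (3). $\square$

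**Remark 5.1.** For a general effective $B\sim_{\mathbb Q}-\frac12(K_X+S)$, the pair $(X,S+B)$ is plt, has big boundary, and has the same MMPs as $(X,S)$. So "klt" cannot be replaced by "plt" in the finiteness of marked Mori fiber spaces [Ha, Theorem 1.2].
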